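\documentclass[runningheads,a4paper]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\G}{{\cal G}}
\newcommand{\Hc}{{\cal H}}
\newcommand{\M}{{\cal M}}
\newcommand{\src}{{\rm src}}
\newcommand{\MP}{{\rm MP}}
\newcommand{\Val}{{\rm Val}}
\newcommand{\val}{{\rm val}}
\newcommand{\Inf}{{\rm Inf}}
\newcommand{\eps}{\varepsilon}

\title{Maximizing Expected Mean Payoff Under Several Hard Energy Constraints, with Applications to Resource-Aware Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Expected Mean Payoff Under Several Hard Energy Constraints}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an energy Markov decision process, a controller must keep a counter nonnegative on every run, and subject to this it maximizes the expected mean payoff. Br\'azdil, Ku\v{c}era and Novotn\'y showed in 2016 how to approximate the optimal value, and left processes with several counters for future work.

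We solve the problem for any number of counters, even in turn-based stochastic games and with an additional parity condition that must hold on every run. The limit of the value as the initial credit grows is rational, and comparing it with a threshold is coNP-complete. For a given initial credit, the value can be approximated to any precision, and $\eps$-optimal strategies can be computed.

The main obstacle is that resources may be exchanged at random while their total is conserved. We show that a controller can sustain such behavior exactly when it can undo each exchange with probability one at a bounded expense. As applications, we obtain algorithms for LTL synthesis with several resources and for inventory control.
\end{abstract}

\section{Introduction}
\label{sec:intro}

{\em Energy games\/} model a controller that must never run out of resources. A finite graph is equipped with $d$ counters, every action adds a vector of integers to them, and the controller has to keep all counters nonnegative, starting from some initial credit. Functional requirements are expressed by an additional parity condition. These games are well understood. Deciding whether some credit suffices is coNP-complete \cite{CDHR10,CRR14}, and deciding whether a given credit suffices is 2EXPTIME-complete \cite{JLS15,CJLS17}.

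A controller that wins such a game need not be useful: a machine that stays idle never exhausts its supplies. Performance is naturally measured by the long-run average reward, taken in expectation over a stochastic model of the environment. This led Br\'azdil, Ku\v{c}era and Novotn\'y \cite{BKN16} to {\em energy Markov decision processes\/} (energy MDPs). There, the {\em value\/} of a configuration is the supremum of the expected mean payoff over the strategies that keep the counter nonnegative on all runs. The {\em limit value\/} of a state is the limit of its values as the credit tends to infinity. Their algorithmic questions are whether the value can be approximated, whether the limit value can be computed, and whether $\eps$-optimal strategies can be constructed. They answer these questions for one counter and leave multi-energy MDPs for future work, noting that some of their ideas should carry over. To the best of our knowledge, the questions have remained open even for two counters.

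The difficulty is the {\em balanced\/} case, in which the counters cannot all be made to drift upwards. With one counter this case is rigid: on almost every safe run, the counter eventually becomes a function of the control state \cite{BKN16}. With two counters, only their sum need be conserved. The individual counters then perform a controlled random walk in a region that grows with the credit. Whether a behavior can go on forever depends on what the controller can do at the boundary of the region, and the drifts do not reveal this.

In this work we answer the three questions for every number of counters. We do so in a more general model, with an adversary in addition to chance, and with a parity condition as a further hard constraint. Our results are as follows.
\begin{itemize}
\item The limit value is rational and computable. Deciding whether it is at least a given threshold is coNP-complete, so optimization costs no more than feasibility (Theorem~\ref{thm:limit}).
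\item For every initial credit and every $\eps>0$, we can compute the value up to $\eps$, together with an $\eps$-optimal strategy that meets all the hard constraints on all runs (Theorem~\ref{thm:given}).
\end{itemize}
The second result is one of computability. We do not determine its complexity, and we do not decide exact comparisons of the value for a given credit.

The main notion is that of a {\em sustainable\/} end component. In such a component, the effect of each action on the balanced counters can be undone with probability~$1$, with only a bounded excursion on the way. We show that almost every run that meets the constraints ends in a sustainable component. Conversely, in a sustainable component the controller can follow a strategy with zero drift for $N$ steps and then repair the accumulated deviation in $o(N)$ expected steps. The reward it can get there is therefore the optimum of a linear program.

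\subsection{Related Work}
\label{sec:related}

Optimizing an expectation subject to a worst-case guarantee is known as {\em beyond worst-case synthesis\/} \cite{BFRR14}. Clemente and Raskin \cite{CR15} treat several mean-payoff dimensions. As explained in \cite{BKN16}, their guarantees do not capture energy constraints, and their method does not cover the balanced case. Almagor, Kupferman and Velner \cite{AKV16} optimize the expected mean payoff of a finite MDP under a sure parity condition, which is our problem with no counters and no adversary. Sure parity has also been combined with probabilistic parity objectives \cite{BRR17,CP19,DG26}. These models have no counters.

For stochastic systems with one energy counter, besides \cite{BKN16}, there are algorithms for energy-parity objectives in MDPs \cite{CD11,MSTW17}, for approximating the probability of an energy-parity objective in games \cite{DM23}, and for almost-sure energy and mean-payoff objectives in MDPs \cite{DM24}. For several counters, the results that we know concern non-stochastic games \cite{BJK10,AMSS13,CRR14,CJLS17}, qualitative objectives \cite{ACMSS16}, or termination time \cite{BCKNV19}. None of them optimizes a long-run average in expectation. Section~\ref{sec:comparison} says which techniques we take from these works.

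The longer proofs are given in the appendices.

\section{Stochastic Energy-Parity Games}
\label{sec:prelim}

A {\em game\/} with $d\ge 0$ counters is a tuple $\G=\langle S_1,S_2,A,P,u,r,\alpha\rangle$. The finite set of states $S=S_1\uplus S_2$ is divided between Player~1, the controller, and Player~2, the adversary. The finite set of actions $A$ is partitioned into nonempty sets $A(s)$ for $s\in S$, and we write $\src(a)=s$ for $a\in A(s)$. Each action $a$ has a rational distribution $P(a,\cdot)$ on $S$, an {\em update\/} $u(a)\in\Z^d$, a rational {\em reward\/} $r(a)\in[1,2]$, and a {\em priority\/} $\alpha(a)\in\N$. A state $t$ is a {\em successor\/} of $a$ if $P(a,t)>0$. Numbers are given in binary, and $W\ge 1$ bounds the absolute values of the updates. We write $[d]=\{1,\ldots,d\}$, and $u_J$ for the restriction of $u$ to the counters in $J\subseteq[d]$.

The game is an {\em MDP\/} if Player~2 has one action in each of his states. Restricting rewards to $[1,2]$ is only a rescaling. Models in which random transitions carry the labels, as in \cite{BKN16}, are covered by storing the last transition in the state and charging its labels one step later.

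A {\em play\/} is a sequence $\pi=s_0a_0s_1a_1\cdots$ in which $a_k\in A(s_k)$ and $s_{k+1}$ is a successor of $a_k$. A {\em history\/} $h$ is a finite prefix that ends in a state, and $u(h)$ is the sum of its updates. A {\em strategy\/} of a player maps each history that ends in a state of that player to a distribution on the available actions. To compute a strategy means to produce a program for this map. Strategies $\sigma,\tau$ of Players 1 and 2 and an initial state $s$ induce an expectation $\Exp_s^{\sigma,\tau}$. An {\em outcome\/} of $\sigma$ is a play in which every action of Player~1 has positive probability under $\sigma$. Fixing a pure memoryless $\tau$ gives an MDP $\G_\tau$.

For $x\in\N^d$, a play is {\em $x$-safe\/} if $x+u(h)\ge0$ for all its prefixes $h$. It is {\em safe\/} if it is $x$-safe for some $x$. A number $K$ used in place of a vector stands for $(K,\ldots,K)$. Let $\Inf(\pi)$ be the set of actions that occur infinitely often in $\pi$. The play {\em satisfies parity\/} if the largest priority in $\Inf(\pi)$ is even. Its {\em mean payoff\/} is $\MP(\pi)=\liminf_n\frac1n\sum_{k<n}r(a_k)$.

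A strategy $\sigma$ is {\em winning from $(s,x)$\/} if every outcome from $s$ is $x$-safe and satisfies parity. It {\em guarantees\/} $c$ from $s$ if $\Exp_s^{\sigma,\tau}[\MP]\ge c$ for all $\tau$. We define
\[
\Val(s,x)=\sup\Big\{\inf_\tau\Exp_s^{\sigma,\tau}[\MP] : \sigma\text{ is winning from }(s,x)\Big\},
\qquad
L(s)=\lim_{K\to\infty}\Val(s,K),
\]
with $\sup\emptyset=0$. A strategy stays winning when the credit grows, so $\Val$ is monotone in $x$ and the limit exists. Both quantities lie in $\{0\}\cup[1,2]$. A state $s$ is {\em winning\/} if $L(s)>0$. This is a property of the two-player game in which Player~2 also picks the successors, so the following result applies.

\begin{theorem}[\cite{CDHR10,CRR14}]
\label{thm:energy}
Deciding whether a state is winning is coNP-complete, and is coNP-hard even when all priorities are $0$. From a winning state, Player~1 has a pure finite-memory strategy that is winning for some credit.
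\end{theorem}

Such a strategy and a sufficient credit can be computed, by enumerating finite-memory strategies and inspecting their reachable cycles.

A payoff $f:A^\omega\to\R$ is {\em shift-invariant\/} if adding a finite prefix does not change it. A {\em shuffle\/} of two infinite words is obtained by cutting both into nonempty finite factors and alternating between them. We use Theorem~1.1 of \cite{GK23}, applied to the minimizer.

\begin{theorem}[\cite{GK23}]
\label{thm:gk}
Let $f$ be bounded, Borel and shift-invariant, with $f(\pi)\ge\min\{f(\pi'),f(\pi'')\}$ whenever $\pi$ is a shuffle of $\pi'$ and $\pi''$. Then the game in which Player~1 maximizes and Player~2 minimizes the expectation of $f$ has a value $v(s)$ in every state $s$, and Player~2 has an optimal pure memoryless strategy.
\end{theorem}

For $g:S\to\R$, put $Pg(a)=\sum_tP(a,t)g(t)$. By shift-invariance, $v$ satisfies the usual optimality equations:
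\begin{equation}
\label{eq:opt}
v(s)=\max_{a\in A(s)}Pv(a)\ \text{ for } s\in S_1,\qquad v(s)=\min_{a\in A(s)}Pv(a)\ \text{ for } s\in S_2.
\end{equation}

\paragraph*{End Components and Flows}
An {\em end component\/} (EC) of an MDP is a nonempty set $C$ of actions with two properties. All successors of actions in $C$ lie in $S(C)=\{\src(a):a\in C\}$, and the edges from sources to successors of these actions make $S(C)$ strongly connected. The maximal ECs within a given set of actions are disjoint and computable in polynomial time.

A {\em flow on $C$\/} is a probability distribution $\phi$ on $C$ that satisfies, for all states $s$, the {\em flow equation\/} $\sum_{a\in A(s)}\phi(a)=\sum_a\phi(a)P(a,s)$. Its {\em drift\/} is $u(\phi)=\sum_a\phi(a)u(a)$, and its reward is $r(\phi)=\sum_a\phi(a)r(a)$. We use two standard facts, which hold under every strategy.
\begin{enumerate}
\item[(F1)] In a countable, finitely branching MDP, for almost every play $\pi$ that uses only finitely many distinct actions, $\Inf(\pi)$ is an EC.
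\item[(F2)] In a finite MDP, for almost every play $\pi$, each limit point of the empirical action frequencies is a flow on $\Inf(\pi)$.
\end{enumerate}
The first holds because an action that is taken infinitely often almost surely leads infinitely often to each of its successors. The second is the law of large numbers for martingales with bounded increments.

\section{Solving Stochastic Energy-Parity Games}
\label{sec:solving}

By (F2), a safe play can only realize flows with nonnegative drift. We first show that, with two counters, the best such flow may or may not give the limit value, and that this can depend on actions that the flow does not use.

\begin{theorem}
\label{thm:example}
There is an MDP with two counters and a state $s$ with $L(s)=1$, although a flow through $s$ has drift $0$ and reward $2$. After adding two actions of reward $1$, we have $L(s)=2$, while $\Val(s,x)<2$ for every $x$.
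\end{theorem}

\begin{proof}
There are three states $s,p,q$, and all priorities are $0$. In $s$, the controller may {\em idle}, which is a self-loop with update $(0,0)$ and reward $1$. She may also take one of two {\em work\/} actions with update $(0,0)$ and reward $2$. These lead to $p$ with probability $\frac13$ and $\frac23$, respectively, and otherwise to $q$. The states $p$ and $q$ have one action each, with reward $2$, leading back to $s$. Their updates are $(-1,1)$ and $(1,-1)$.

Mixing the two work actions evenly gives a flow with drift $0$ and reward $2$. However, the sum $n$ of the counters is constant. If the controller works infinitely often, then almost surely $n+1$ successive work actions lead to $p$, and the first counter becomes negative. So under a winning strategy she almost surely idles from some point on, and $L(s)=1$.

Now add two self-loops in $s$, with reward $1$ and updates $(-1,1)$ and $(1,-1)$. From credit $K\ge1$, the controller mixes the work actions evenly while both counters are positive, and otherwise uses a new action. The first counter performs a reflected simple random walk on $\{0,\ldots,2K\}$, which is at an endpoint with frequency $\frac1{2K}$. Hence $L(s)=2$. For a fixed credit, the reachable winning configurations form a finite MDP, which has an optimal memoryless strategy. By the previous paragraph, each of its recurrent classes uses an action of reward $1$. Hence $\Val(s,x)<2$.
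\qed
\end{proof}

We give two algorithms. Section~\ref{sec:large} computes the limit value, and a credit from which it is nearly attained. Section~\ref{sec:given} uses this as a subroutine to handle a given credit.

\subsection{Large Initial Credit}
\label{sec:large}

In this section we prove the following theorem.

\begin{theorem}
\label{thm:limit}
Consider a game $\G$.
\begin{enumerate}
\item The limit values are rational and computable. Deciding whether $L(s)\ge c$, for a given rational $c$, is coNP-complete, and is coNP-hard already for MDPs.
\item Given a rational $\eps>0$, one can compute $K\in\N$ and, for every winning state $s$, a strategy that is winning from $(s,K)$ and guarantees $L(s)-\eps$.
\end{enumerate}
\end{theorem}

We first delete the states that are not winning, and the actions of Player~1 that have a deleted successor. Every remaining state keeps an action, and Player~2 loses no action in the remaining states. Winning strategies never use what was deleted, so $\Val$ is unchanged. From now on all states of $\G$ are winning. We fix a credit $K_0$ and {\em fallback\/} strategies that are winning from $(s,K_0)$ for all $s$.

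Next, we turn the hard constraints into a part of the payoff. Let
\[
f(\pi)=\begin{cases}\MP(\pi)&\text{if $\pi$ is safe and satisfies parity,}\\ 0&\text{otherwise.}\end{cases}
\]
This payoff is shift-invariant. Consider a shuffle of two words with positive payoff. It is safe, with the sum of the two credits. It satisfies parity, as its set $\Inf$ is the union of theirs. Its mean payoff is at least the smaller of the two, as its prefix averages are convex combinations of theirs. So Theorem~\ref{thm:gk} applies. Let $v$ be the value of $\G$ for $f$. Then $v(s)=\min_\tau v_\tau(s)$, where $\tau$ ranges over pure memoryless strategies and $v_\tau$ is the value of $\G_\tau$ for $f$.

On the outcomes of a winning strategy we have $f=\MP$, and so $1\le L\le v$. We will show that $L=v$. We start by computing the value for $f$ in an arbitrary MDP.

\paragraph*{Sustainable End Components}
Let $C$ be an EC. We define
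\begin{align*}
\val(C)&=\max\{r(\phi):\phi\text{ is a flow on $C$ with }u(\phi)\ge0\},\\
I(C)&=\{i\in[d]: u_i(\phi)=0\text{ for every flow $\phi$ on $C$ with }u(\phi)\ge0\},
\end{align*}
with $\max\emptyset=0$. Both are computed by linear programming. The counters in $I(C)$ are called {\em balanced}.

For $I\subseteq[d]$, the {\em unfolding\/} $C^I$ is the MDP with states $S(C)\times\Z^I$ that tracks the counters in $I$ and allows them to be negative. For $a\in C$ and $y\in\Z^I$, it has an action $(a,y)$ that leads from $(\src(a),y)$ to $(t,y+u_I(a))$ with probability $P(a,t)$.

An action $a\in C$ is {\em reversible in $C$\/} if $(a,0)$ belongs to a {\em finite\/} EC of $C^{I(C)}$. By translation, it is equivalent to ask this of $(a,y)$ for some $y$. We say that $C$ is {\em sustainable\/} if all its actions are reversible in $C$ and its largest priority is even. In the proof of Theorem~\ref{thm:example}, the work actions become reversible only when the two self-loops are added.

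\begin{lemma}
\label{lem:confine}
Consider an EC $C$ and any strategy. For almost every play $\pi$ such that $\Inf(\pi)\subseteq C$ and the counters in $I(C)$ are bounded from below, all actions of $\Inf(\pi)$ are reversible in $C$.
\end{lemma}

The idea is that, by duality, a positive combination of the balanced counters is a supermartingale up to a bounded correction. If it is bounded from below then it converges, and this confines the play to a finite part of the unfolding. The proof is in Appendix~\ref{app:confine}. We get an upper bound on the payoff.

\begin{lemma}
\label{lem:upper}
Under any strategy in an MDP, for almost every play $\pi$ with $f(\pi)>0$, the set $C=\Inf(\pi)$ is a sustainable EC and $f(\pi)\le\val(C)$.
\end{lemma}

\begin{proof}
By (F1), $C$ is an EC, and its largest priority is even since $\pi$ satisfies parity. Applying Lemma~\ref{lem:confine} to each of the finitely many ECs, we see that $C$ is sustainable. By (F2), a limit point $\phi$ of the action frequencies is a flow on $C$. Since $\pi$ is safe, $u(\phi)\ge0$. Thus $\MP(\pi)\le r(\phi)\le\val(C)$.
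\qed
\end{proof}

The next lemma shows that this bound is tight.

\begin{lemma}
\label{lem:sustain}
Given a sustainable EC $C$, a state $s_0\in S(C)$ and $\eps>0$, one can compute a finite-memory strategy from $s_0$ that induces a finite irreducible Markov chain and has the following properties.
\begin{enumerate}
\item It uses only actions of $C$. Almost surely, $\Inf(\pi)=C$ and $\MP(\pi)\ge\val(C)-\eps$.
\item For every $\delta>0$, one can compute $K$ such that the play is $K$-safe with probability at least $1-\delta$.
\end{enumerate}
\end{lemma}

The strategy works in rounds. For $N$ steps it follows a nearly optimal flow that has zero drift on the balanced counters and positive drift on the others. It then uses reversibility to restore the balanced counters exactly. Undoing the $N$ steps one at a time would take too long. Instead it undoes only their net effect, which has expected size $o(N)$, using a basis of the lattice of possible effects. See Appendix~\ref{app:sustain}.

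Let $w(s)$ be the largest $\val(C)$ over the sustainable ECs $C$ with $s\in S(C)$, and let $w(s)=0$ if there is none.

\begin{lemma}
\label{lem:lp}
The value of an MDP for $f$ is the least function $g\ge w$ with $g(\src(a))\ge Pg(a)$ for all actions $a$.
\end{lemma}

\begin{proof}
The value satisfies these inequalities, by Lemma~\ref{lem:sustain} and \eqref{eq:opt}. Let $g$ be any function that satisfies them. Under any strategy, $g(s_k)$ is a bounded supermartingale. By Lemma~\ref{lem:upper}, almost surely $f(\pi)\le w(s_k)\le g(s_k)$ for all large $k$. Hence $\Exp[f]\le\Exp[\lim_k g(s_k)]\le g(s_0)$.
\qed
\end{proof}

The least such $g$ is the solution of a linear program, so it remains to compute $w$. The definition of reversibility does not bound the size of the finite EC. In Appendix~\ref{app:test} we reduce it to an energy game with a B\"uchi condition, which gives the following.

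\begin{lemma}
\label{lem:test}
Deciding whether an action is reversible in an EC is in coNP.
\end{lemma}

We find the sustainable ECs by pruning. Start with $X=A$, and repeat the following for as long as possible. Choose a maximal EC $C$ within $X$, and remove from $X$ an action of $C$ that is not reversible in $C$, or whose priority is odd and is the largest in $C$. Let $w_X(s)=\val(C)$ if $s\in S(C)$ for a maximal EC $C$ within $X$, and let $w_X(s)=0$ otherwise.

\begin{lemma}
\label{lem:prune}
Throughout the pruning, $w_X\ge w$. When it ends, $w_X=w$.
\end{lemma}

\begin{proof}
We show that no action of a sustainable EC $D$ is removed. Suppose that $D\subseteq X$, and let $C$ be the maximal EC within $X$ that contains $D$. If the largest priority in $C$ is odd, it does not occur in $D$. Flows on $D$ are flows on $C$, so $I(C)\subseteq I(D)$ and $\val(D)\le\val(C)$. Forgetting the counters outside $I(C)$ maps a finite EC of $D^{I(D)}$ to a finite EC of $C^{I(C)}$. Hence all actions of $D$ are reversible in $C$, and none is removed. It follows that $w_X\ge w$. At the end every maximal EC within $X$ is sustainable, and so $w_X\le w$.
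\qed
\end{proof}

\paragraph*{From MDPs to Games}
We can now compute every $v_\tau$, and thus $v$, which is rational. It remains to get close to $v$ with one finite credit against all strategies of Player~2.

Let $\G^*$ be obtained from $\G$ by keeping only those actions $a$ of Player~1 with $Pv(a)=v(\src(a))$. Player~2 keeps all his actions. By \eqref{eq:opt}, $v(s_k)$ is a bounded submartingale in $\G^*$, under all strategies. Call an EC $C$ {\em adequate\/} if it is sustainable and $v$ is constant on $S(C)$, with a value of at most $\val(C)$.

\begin{lemma}
\label{lem:adequate}
For every pure memoryless $\tau$, an adequate EC of $\G^*_\tau$ is reachable in $\G^*_\tau$ from every state.
\end{lemma}

Otherwise Player~2 could hold Player~1 strictly below $v$ in some bottom component of $\G^*_\tau$; see Appendix~\ref{app:adequate}.

Fix $\eps\in(0,1)$. A {\em $(K,\delta)$-plan from $s$\/} consists of a strategy $\sigma$ and a decidable prefix-closed set $Q$ of histories from $s$, which contains the trivial history $s$. A play {\em stays in $Q$\/} if all its prefixes are in $Q$. We require two properties.
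\begin{enumerate}
\item[(P1)] Every $h\in Q$ has $u(h)\ge-K$, and every play that stays in $Q$ satisfies parity.
\item[(P2)] Under $\sigma$ and any strategy of Player~2, with probability at least $1-\delta$ the play stays in $Q$ and satisfies $\MP(\pi)\ge\liminf_kv(s_k)-\eps$.
\end{enumerate}
A violation of the hard constraints is thus announced in finite time, by leaving $Q$.

\begin{lemma}
\label{lem:plans}
Given $\delta>0$, one can compute $K$ and a $(K,\delta)$-plan in $\G^*$ from every state.
\end{lemma}

When Player~2 has no choices, the plan reaches an adequate EC and applies Lemma~\ref{lem:sustain}, with a sequence of deadlines for seeing the largest priority. When he has a choice, we split his actions in two and interleave the plans for the two smaller games. This doubles $K$ and $\delta$. The details are in Appendix~\ref{app:plans}.

We can now finish the proof of Theorem~\ref{thm:limit}. Take a $(K,\eps)$-plan $(\sigma,Q)$ from $s$. With credit $K+W+K_0$, Player~1 follows $\sigma$ while the history is in $Q$, and switches to the fallback strategy when it leaves $Q$. At that moment all counters are at least $K_0$. Together with (P1), this shows that the strategy is winning.

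The switch does not affect the plays in the event of (P2). Under $\sigma$ we have $\Exp[\lim_kv(s_k)]\ge v(s)$, and $v\le2$. So the strategy guarantees $v(s)-\eps-2\eps$. As $\eps$ is arbitrary, $L=v$, and part~2 follows by starting with $\eps/3$. The complexity claim in part~1 is proved in Appendix~\ref{app:conp}. There, a certificate for $L(s)<c$ consists of a memoryless strategy of Player~2 and a run of the pruning.

\subsection{Given Initial Credit}
\label{sec:given}

In this section we prove our main result.

\begin{theorem}
\label{thm:given}
Given a game, a state $s$, a credit $x\in\N^d$ and a rational $\eps>0$, one can compute a rational number within $\eps$ of $\Val(s,x)$. One can also decide whether a winning strategy from $(s,x)$ exists, and if so compute one that guarantees $\Val(s,x)-\eps$.
\end{theorem}

Telling $\Val(s,x)=0$ from $\Val(s,x)\ge1$ is the given-credit problem for energy parity games, so the task is 2EXPTIME-hard \cite{JLS15,CJLS17}.

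The approach is to store the small counters in the state, and to apply Theorem~\ref{thm:limit} to the large ones. When a small counter becomes large, we stop the game and pay an estimate that was computed earlier, with one more counter counted as large. For $J\subseteq[d]$, write $\bar J=[d]\setminus J$, and write a credit as $(y,z)$ with $y\in\N^{\bar J}$ and $z\in\N^J$.

\begin{lemma}
\label{lem:induction}
Given $J\subseteq[d]$ and a rational $\eps>0$, one can compute $B\in\N$ and a procedure that, on input $s\in S$ and $y\in\N^{\bar J}$, returns a rational $e(s,y)\in\{0\}\cup[1,2]$ with the following properties.
\begin{enumerate}
\item[(a)] For all $z\in\N^J$ we have $\Val(s,y,z)\le e(s,y)+\eps$. If $e(s,y)=0$, then $\Val(s,y,z)=0$ for all $z$.
\item[(b)] If $e(s,y)>0$, the procedure also returns a strategy that is winning from $(s,y,B)$ and guarantees $e(s,y)-\eps$.
\end{enumerate}
\end{lemma}

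Note that $B$ does not depend on $y$. Theorem~\ref{thm:given} is the case $J=\emptyset$, with $\eps/2$ in place of $\eps$.

\begin{proof}
We use downward induction on $J$. For $J=[d]$, take $e=L$ and apply Theorem~\ref{thm:limit}. Let $J\ne[d]$ and $\eta=\eps/2$. Apply the induction hypothesis with error $\eta$ to $J\cup\{j\}$ for every $j\in\bar J$, and let $B'\ge1$ be at least as large as all the resulting bounds. Call $y\in\N^{\bar J}$ {\em large\/} if some $y_j\ge B'$, and {\em small\/} otherwise.

For a large $y$, pick the least such $j$, and return the number and the strategy of the procedure for $J\cup\{j\}$, with the coordinate $y_j$ omitted. Then (a) and (b) hold with error $\eta$ and bound $B'$.

For the small vectors, we build a finite game $\G'$ whose counters are those in $J$. It has a state $(s,y)$ for every $s\in S$ and small $y$, owned by the owner of $s$. For each $a\in A(s)$, this state has an action with update $u_J(a)$, reward $r(a)$ and priority $\alpha(a)$, which leads to $(t,y+u_{\bar J}(a))$ with probability $P(a,t)$. The finitely many targets $(t,y')$ in which $y'$ is large or has a negative entry are {\em exits}. An exit has only a self-loop, with update $0$. If $y'\ge0$ and $e(t,y')>0$, the loop has reward $e(t,y')$ and priority $0$. Otherwise it has reward $1$ and priority $1$. Until an exit is reached, histories of $\G'$ from $(s,y)$ correspond bijectively to histories of $\G$ from $s$.

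Apply Theorem~\ref{thm:limit} to $\G'$ with error $\eta$, and let $L'$ and $K'$ be the limit values and the credit. Put $e(s,y)=L'(s,y)$ for small $y$, and $B=K'+B'$.

For (a), let $\sigma$ be winning from $(s,y,z)$ in $\G$, and let $\sigma'$ imitate it in $\G'$. Whenever an outcome reaches an exit $(t,y')$, the rest of $\sigma$ is winning from the current configuration of $\G$. So $y'\ge0$, and $e(t,y')>0$ by (a) for large vectors. Hence $\sigma'$ is winning from $((s,y),z)$, and in particular $e(s,y)>0$.

For any $\gamma>0$, some strategy $\tau'$ holds $\sigma'$ to an expected mean payoff of at most $L'(s,y)+\gamma$. In $\G$, Player~2 imitates $\tau'$ until an exit $(t,y')$ is reached. By (a) for large vectors, he can then hold the rest of $\sigma$ to at most $e(t,y')+\eta+\gamma$. Mean payoff ignores prefixes, so the overall expectation is at most $L'(s,y)+\eta+2\gamma$. This proves (a).

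For (b), let $\sigma'$ be the strategy from Theorem~\ref{thm:limit} for $(s,y)$, and imitate it in $\G$ with credit $(y,B)$. Since $\sigma'$ is winning with credit $K'$, the counters in $J$ stay at least $B'$, up to and including the step into an exit. For the same reason, every exit $(t,y')$ that is reached has $y'\ge0$ and $e(t,y')>0$. There we switch to the strategy for the large vector $y'$, which is winning and guarantees $e(t,y')-\eta$. The combined strategy is winning and guarantees $L'(s,y)-2\eta$.
\qed
\end{proof}

\subsection{Comparison with Related Work}
\label{sec:comparison}

From \cite{BKN16} we take the linear program for $\val(C)$, the use of martingales in the balanced case, and the idea of falling back to a safe strategy when a counter with positive drift runs low. The duality between flows and linear potentials for several counters also appears in \cite{BCKNV19}. What is new in the analysis of MDPs is reversibility, and the repair argument that shows it to be sufficient. With one counter neither is needed, since a balanced counter eventually stops fluctuating.

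The deadlines with summable failure probabilities in our plans follow \cite{AKV16}. That paper also has a class of ECs that is defined by the existence of a strategy and recognized through a B\"uchi game. We use the same gadget, which goes back to \cite{CJH03,CD11}. The two classes serve different purposes. Theirs is needed only for finite-memory strategies, whereas sustainability restricts all strategies, because a conserved total of resources confines the play to finitely many configurations.

For one counter, Dantam and Mayr \cite{DM23} identify the limit of the energy-parity value with the value of a shift-invariant objective, apply \cite{GK23} to it, and then cut the counter at a computed bound. We follow this outline for the payoff $f$. With several counters, one cut is not enough, and a large counter cannot be ignored, as Theorem~\ref{thm:example} shows. We therefore use an induction on the set of large counters, in the style of \cite{BJK10}. Splitting the choices of the adversary and adding up the credits is a standard argument \cite{CDHR10,GK23}. Plans adapt it so that a sure constraint and an expectation survive together.

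\section{Applications}
\label{sec:applications}

We describe two settings that translate directly into our games.

\subsection{Synthesis with Several Resources}

Consider an LTL formula $\psi$ over input and output signals, and a rational distribution with full support from which the input assignments are drawn independently. Consider also a deterministic finite monitor that reads the computation, and whose transitions carry updates in $\Z^d$ and rational rewards. Given a budget $x$, a transducer is {\em admissible\/} if all its computations satisfy $\psi$ and keep the $d$ resources nonnegative. Transducers may be randomized and have infinitely many states.

\begin{corollary}
One can decide whether an admissible transducer exists. If one does, then for every $\eps>0$ one can compute an admissible transducer whose expected average reward is within $\eps$ of the supremum.
\end{corollary}

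\begin{proof}
Translate $\psi$ into a deterministic parity automaton. Build an MDP whose states record the states of the automaton and the monitor, and the current input. The actions are the output assignments. Each takes its update and rescaled reward from the monitor and its priority from the automaton, and draws the next input. An initial action with update $0$ draws the first input. The admissible transducers are exactly the winning strategies, so Theorem~\ref{thm:given} applies.
\qed
\end{proof}

\subsection{Inventory Control}

Consider a plant with $d$ kinds of stock and no limit on storage. A finite Markov chain determines the deliveries and orders of each period. The manager then chooses among finitely many operations, each of which changes the stocks by a fixed vector and yields a profit. No stock may become negative. This is an MDP with $d$ counters, so the optimal long-run profit from given stocks can be approximated by Theorem~\ref{thm:given}. No slack between supply and demand is assumed.

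In a strongly connected model, the usual estimate of the profit is the linear-programming bound $\val(A)$, which only balances supply and demand on average. If all states are winning and all actions are reversible in $A$, then Lemma~\ref{lem:lp} and the equality $L=v$ show that the optimal profit tends to this bound as the initial stocks grow. Theorem~\ref{thm:example} shows that this can fail without reversibility. In either case, Theorem~\ref{thm:limit} computes the true limit.

\appendix

\section{Computing the Limit Value in MDPs}

\subsection{Proof of Lemma~\ref{lem:confine}}
\label{app:confine}

Let $I=I(C)$ and $i\in I$. By the definition of $I$, no nonnegative vector $\phi$ indexed by $C$ satisfies the flow equations together with $u(\phi)\ge0$ and $u_i(\phi)>0$. By Farkas' lemma, there are $\mu^i\in\R_{\ge0}^d$ and $g^i:S\to\R$ such that
\[
u_i(a)+\mu^i\cdot u(a)+Pg^i(a)-g^i(\src(a))\le0\qquad\text{for all }a\in C.
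\]
Summing over $i\in I$ gives $\lambda\in\R^d_{\ge0}$, with $\lambda_i\ge1$ for all $i\in I$, and $g:S\to\R$ such that
\begin{equation}
\label{eq:dual}
\lambda\cdot u(a)+Pg(a)\le g(\src(a))\qquad\text{for all }a\in C.
\end{equation}
If $j\notin I$, some flow $\phi$ on $C$ has $u(\phi)\ge0$ and $u_j(\phi)>0$. Averaging \eqref{eq:dual} over $\phi$ gives $\lambda\cdot u(\phi)\le0$, so $\lambda_j=0$.

Fix $n,K\in\N$, and let $h_k$ be the history of the first $k$ steps. Consider the process $M_k=\lambda\cdot u(h_k)+g(s_k)$ for $k\ge n$. Stop it at the first $k\ge n$ such that $a_k\notin C$, or $u_i(h_k)<-K$ for some $i\in I$. By \eqref{eq:dual} the stopped process is a supermartingale. It is bounded from below, because $\lambda$ vanishes outside $I$. So it converges almost surely.

On almost every play that is never stopped, $\sum_{i\in I}\lambda_iu_i(h_k)$ is thus bounded. Every term is bounded from below and $\lambda_i\ge1$, so every counter in $I$ is bounded. The lifted actions $(a_k,u_I(h_k))$ therefore take finitely many values. Apply (F1) to the MDP that tracks the counters in $I$. Almost surely, the lifted actions that occur infinitely often form a finite EC, which is an EC of $C^I$. Every action of $\Inf(\pi)$ has a lift in it, and so is reversible in $C$.

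Each play in the statement of the lemma is never stopped for some $n$ and $K$. There are countably many such pairs, and the lemma follows.
\qed

\subsection{Proof of Lemma~\ref{lem:sustain}}
\label{app:sustain}

Let $I=I(C)$. For each $a\in C$, find by enumeration a finite EC $Y_a$ of $C^I$ that contains $(a,0)$. Choosing uniformly among the available actions of $Y_a$ gives a finite irreducible Markov chain.

\paragraph*{A Flow with Full Support}
The action frequencies of this chain project to a flow on $C$ that gives positive weight to $a$. Its drift on $I$ is $0$, as these counters are bounded in $Y_a$. Averaging over $a$ gives a flow $\phi_0$ with support $C$ and $u_I(\phi_0)=0$.

There is also a flow $\phi_1$ on $C$ with $u_I(\phi_1)=0$ and $u_j(\phi_1)>0$ for all $j\notin I$. If $I=[d]$, take $\phi_0$. Otherwise, average flows that witness $j\notin I$. In particular, some flow has nonnegative drift, so $\val(C)$ is attained by a flow $\phi_2$ with $u(\phi_2)\ge0$, and then $u_I(\phi_2)=0$.

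Let $\phi=(1-\beta-\beta')\phi_2+\beta\phi_1+\beta'\phi_0$, where $\beta>0$ is a small rational and $\beta'>0$ is a much smaller one. Then $u_I(\phi)=0$, and
\begin{equation}
\label{eq:open}
\phi(a)>0\text{ for all }a\in C,\qquad u_j(\phi)>0\text{ for all }j\notin I,\qquad r(\phi)>\val(C)-\eps.
\end{equation}
Let $\mu$ be the memoryless strategy that chooses actions with probabilities proportional to $\phi$. It induces an irreducible chain on $S(C)$, whose action frequencies are $\phi$.

\paragraph*{Repairing a Deviation}
Let $t$ be a successor of $a\in C$. Both $(\src(a),0)$ and $(t,u_I(a))$ are states of $Y_a$. By playing uniformly in $Y_a$, and keeping her position in $Y_a$ in memory, Player~1 moves from either of them to the other almost surely and in finite expected time. On all outcomes, the counters in $I$ stay within a bounded distance of their starting values. She thus has a {\em forward routine\/} from $\src(a)$ to $t$, whose effect on these counters is exactly $u_I(a)$. She also has a {\em backward routine\/} from $t$ to $\src(a)$, whose effect is exactly $-u_I(a)$. The routines can be used from any counter values, and there are finitely many of them.

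Let $\Lambda\subseteq\Z^I$ be the set of total effects of sequences of routines that lead from $s_0$ to $s_0$. Sequences can be concatenated and reversed, so $\Lambda$ is a group. It is generated by the effects of the fundamental cycles of a spanning tree of the graph of $C$. So we can compute a basis of $\Lambda$, and a sequence of routines for each basis vector and for its negation. The coordinates of $z\in\Lambda$ in this basis are $O(\|z\|)$, since they depend linearly on $z$. Fix also, for each $t\in S(C)$, a sequence of routines from $t$ to $s_0$, and let $z_t$ be its effect.

Suppose that a history from $s_0$ uses only actions of $C$, ends in $t$, and has effect $z$ on $I$. It can be imitated by forward routines, so $z+z_t\in\Lambda$. Player~1 can {\em repair\/} it by returning to $s_0$ and then running the sequences for the basis expansion of $-(z+z_t)$. The repair ends in $s_0$, with total effect $0$ on $I$. It consists of $O(1+\|z\|)$ routines, and so its expected length is at most $c(1+\|z\|)$, where $c$ does not depend on the history.

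\paragraph*{The Strategy}
For $N\ge1$, the strategy $\sigma_N$ plays in rounds. In each round it follows $\mu$ for $N$ steps and then repairs these steps. It has finite memory, because $\|z\|\le NW$. Each round ends almost surely, and so the induced finite chain is irreducible. The counters in $I$ return to their initial values after each round. Within a round they are bounded, on all outcomes, by a computable constant.

Let $Z_N$ be the effect on $I$ of the first $N$ steps of a round. By the ergodic theorem, $Z_N/N$ tends to $u_I(\phi)=0$ almost surely. It is bounded, so $\Exp\|Z_N\|=o(N)$. Hence the expected length of a repair is $o(N)$. The long-run frequency $\psi_N(a)$ of an action $a$ under $\sigma_N$ is the expected number of its occurrences in a round, divided by the expected length of a round. Therefore
\[
\psi_N(a)=\frac{N\phi(a)+o(N)}{N+o(N)}\longrightarrow\phi(a).
\]
The conditions in \eqref{eq:open} are strict, so they hold for $\psi_N$ when $N$ is large. Each $\psi_N$ is computable from the finite chain, and we search for such an $N$. Property~1 follows from the ergodic theorem.

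For property~2, it remains to consider a counter $j\notin I$. Let $X_k$ be the induced chain, with the chosen action included in its state, so that $u_j$ is a function of the state. Let $T$ be its transition matrix, and let $m=u_j(\psi_N)>0$. Compute a solution $g$ of the Poisson equation $u_j-m=g-Tg$, and let $b=2\|g\|_\infty+1$. Then
\[
\sum_{k<n}u_j(X_k)=nm+g(X_0)-g(X_n)+\sum_{k<n}\big(g(X_{k+1})-Tg(X_k)\big).
\]
The last sum is a martingale whose increments are bounded by $b$. By Azuma's inequality, the probability that the left-hand side is below $-K-b$ for some $n$ is at most
\[
\sum_{n\ge1}\exp\Big(-\frac{(K+nm)^2}{2nb^2}\Big)\le e^{-Km/b^2}\sum_{n\ge1}e^{-nm^2/(2b^2)}.
\]
This tends to $0$ effectively as $K$ grows. A union bound over $j$ completes the proof.
\qed

\subsection{Proof of Lemma~\ref{lem:test}}
\label{app:test}

Given $C$ and $a\in C$, compute $I=I(C)$, and consider the following non-stochastic game on $S(C)$, whose counters are those in $I$. In each step, Player~1 chooses an available action $b\in C$, and $u_I(b)$ is added to the counters. Player~2 then either chooses a successor of $b$ himself or {\em passes}, in which case Player~1 chooses it. The step is {\em accepting\/} if $b=a$ or Player~2 does not pass. Player~1 has to keep the counters nonnegative and to see infinitely many accepting steps.

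This is an energy parity game of polynomial size. We claim that $a$ is reversible in $C$ iff some state of $S(C)$ is winning in this game. By Theorem~\ref{thm:energy}, this proves the lemma.

Suppose that $(a,0)$ lies in a finite EC $Y$ of $C^I$. Starting in $\src(a)$, Player~1 tracks her position in $Y$. She chooses her actions, and the successors when she is asked to, along a shortest path in $Y$ that ends by taking $(a,0)$. The position stays in $Y$, so a finite credit suffices. If Player~2 eventually always passes, then $a$ is taken infinitely often. So she wins.

Conversely, suppose that she wins from some state. By Theorem~\ref{thm:energy}, she has a pure finite-memory winning strategy. We use it in the MDP as follows. If chance picks the successor that she would have chosen, she treats this as a pass. Otherwise she treats it as a choice of Player~2. Every outcome corresponds to a play that is consistent with her strategy, so the counters in $I$ are bounded from below.

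From every reachable pair of a state and a memory value, a sequence of passes leads to the action $a$, since otherwise she would lose against a Player~2 who passes forever. This sequence has positive probability. The induced chain is finite, and so $a$ is almost surely taken infinitely often. By Lemma~\ref{lem:confine}, $a$ is reversible in $C$.
\qed

\section{Computing the Limit Value in Games}

\subsection{Proof of Lemma~\ref{lem:adequate}}
\label{app:adequate}

It suffices to find an adequate EC in every bottom strongly connected component $D$ of the graph of $\G^*_\tau$. Every action $a$ of $\G^*_\tau$ has $Pv(a)\ge v(\src(a))$. So if a state maximizes $v$ in $D$, then all successors of its actions do too. Hence $v$ is a constant $c\ge1$ on $D$.

Suppose that every sustainable EC of $\G^*_\tau$ in $D$ has $\val(C)<c$. Choose $\gamma\in(0,1]$ such that all these ECs have $\val(C)\le c-\gamma$, and such that $Pv(a)\le c-\gamma$ for every action $a$ of Player~1 at a state of $D$ that is missing from $\G^*$.

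Consider the game $\G$ from a state of $D$. Player~2 follows $\tau$ until Player~1 takes a missing action, and from then on plays optimally for $f$. Fix any strategy of Player~1. Conditioned on her taking a missing action, the expectation of $f$ is at most $c-\gamma$. The plays in which she never does so are plays of $\G^*_\tau$ in $D$. By Lemma~\ref{lem:upper}, applied to $\G_\tau$, almost all of them have $f\le c-\gamma$. Thus $v\le c-\gamma$ on $D$, a contradiction.
\qed

\subsection{Proof of Lemma~\ref{lem:plans}}
\label{app:plans}

We prove the claim for all $\delta>0$ and all games $\Hc$ that are obtained from $\G^*$ by deleting actions of Player~2, leaving at least one in each state. The function $v$ is always the value of $\G$. We use induction on the number of actions of Player~2.

\paragraph*{The Base Case}
Suppose that Player~2 has no choices, so that $\Hc=\G^*_\tau$ for some $\tau$. Compute the adequate ECs, and call the states that lie in them {\em targets}. To each target, assign one adequate EC that contains it, and the strategy that Lemma~\ref{lem:sustain} gives for this EC and this state.

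The strategy $\sigma$ chooses actions uniformly until it reaches a target, and then follows the strategy of the target. By Lemma~\ref{lem:adequate}, a target is reached almost surely. If $C$ is its EC, then almost surely $\MP(\pi)\ge\val(C)-\eps\ge\lim_kv(s_k)-\eps$.

Let $Q$ be the set of histories that have not broken any of the following rules.
\begin{enumerate}
\item A target is reached within $T$ steps, and from the first target on, only actions of its EC $C$ are used.
\item Every prefix $h$ has $u(h)\ge-K$.
\item The time after the first target is divided into consecutive blocks of lengths $T_1,T_2,\ldots$, and every block contains an action of the largest priority in $C$.
\end{enumerate}
Then (P1) holds. In a finite Markov chain in which a set is reachable from every state, the probability of avoiding it for $n$ steps tends to $0$ at a computable exponential rate. So we can compute $T$ such that rule~1 fails with probability at most $\delta/3$. Likewise, we can compute $T_n$ such that block $n$ breaks rule~3 with probability at most $2^{-n}\delta/3$.

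Finally, by Lemma~\ref{lem:sustain} we can compute $K'$ such that, from every target, the play is $K'$-safe with probability at least $1-\delta/3$. Put $K=TW+K'$. The probability that some rule is broken is then at most $\delta$, which gives (P2).

\paragraph*{The Induction Step}
Let $p\in S_2$ have at least two actions in $\Hc$, and partition them into nonempty sets $A_1$ and $A_2$. Let $\Hc_i$ be the game in which only $A_i$ is available at $p$. Fix a state $s$. By induction, compute a $(K,\delta/2)$-plan $(\sigma_1,Q_1)$ from $s$ in $\Hc_1$, and a $(K,\delta/2)$-plan $(\sigma_2,Q_2)$ from $p$ in $\Hc_2$, with a common $K$ that does not depend on $s$.

Cut a play $\pi$ of $\Hc$ from $s$ at its visits to $p$. Let $\pi^1$ be the concatenation of the piece before the first visit and the pieces that begin with an action of $A_1$. Let $\pi^2$ be the concatenation of the pieces that begin with an action of $A_2$. Then $\pi^1$ is a history or a play of $\Hc_1$ from $s$, and $\pi^2$ is a history or a play of $\Hc_2$ from $p$. Define $h^1$ and $h^2$ in the same way for a history $h$. Let $\sigma(h)=\sigma_i(h^i)$, where $h^i$ contains the current piece, and let
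\[
Q=\{h: h^1\in Q_1\text{ and }h^2\in Q_2\}.
\]
We show that $(\sigma,Q)$ is a $(2K,\delta)$-plan.

For $h\in Q$ we have $u(h)=u(h^1)+u(h^2)\ge-2K$. If $\pi$ stays in $Q$, then each infinite $\pi^i$ stays in $Q_i$, and so it satisfies parity. At least one $\pi^i$ is infinite, and $\Inf(\pi)$ is the union of the sets $\Inf(\pi^i)$ over the infinite ones. Hence $\pi$ satisfies parity, and (P1) holds.

For (P2), fix a strategy of Player~2 in $\Hc$. Generate the play from three independent sources of randomness. One serves Player~2. For $i=1,2$, source $i$ serves Player~1 and chance in the successive steps of $\pi^i$.

Fix the values of all sources except source $i$. The choices of Player~2 in $\pi^i$ are then a function of the preceding history of $\pi^i$. Complete this function arbitrarily at the histories after which $\pi^i$ is never resumed. This gives a pure strategy $\tau_i$ in $\Hc_i$, and $\pi^i$ is a prefix, or all, of the play generated by $\sigma_i$, $\tau_i$ and source $i$.

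Say that $\pi^i$ is {\em good\/} if all its prefixes are in $Q_i$ and, in case it is infinite, it satisfies the inequality of (P2). By (P2) for $(\sigma_i,Q_i)$, and averaging over the fixed sources, $\pi^i$ is good with probability at least $1-\delta/2$.

So both $\pi^1$ and $\pi^2$ are good with probability at least $1-\delta$. In that case $\pi$ stays in $Q$. Moreover, $\MP(\pi)$ is at least the least $\MP(\pi^i)$ over the infinite $\pi^i$. The states of an infinite $\pi^i$ form a subsequence of those of $\pi$, so the limit inferior of $v$ along $\pi^i$ is at least that along $\pi$. Hence $\MP(\pi)\ge\liminf_kv(s_k)-\eps$.
\qed

\subsection{The Complexity Bound in Theorem~\ref{thm:limit}}
\label{app:conp}

For hardness, note that $L(s)\ge1$ iff $s$ is winning. Replacing the choices of Player~2 by uniformly random moves does not change the winning states. So by Theorem~\ref{thm:energy} the problem is coNP-hard for MDPs.

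For the upper bound, we show that $L(s)<c$ is in NP. The algorithm guesses a set $U$ of states, with a certificate for each of them that it is not winning (Theorem~\ref{thm:energy}). If $s\in U$, it accepts iff $c>0$.

Otherwise it deletes $U$, and the actions of Player~1 that have a successor in $U$. It checks that every remaining state has an action, and that no remaining action of Player~2 has a successor in $U$. It guesses a pure memoryless strategy $\tau$ in the remaining game. It then guesses a sequence of at most $|A|$ pruning steps in the resulting MDP, with a certificate for each claim that an action is not reversible (Lemma~\ref{lem:test}). Let $X$ be the set of actions that is left. By linear programming, the algorithm computes $w_X$ and the least $g\ge w_X$ with $g(\src(a))\ge Pg(a)$ for all actions $a$ of the MDP. It accepts iff $g(s)<c$. All of this takes polynomial time.

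Winning strategies stay in the remaining game, and $f=\MP$ on their outcomes. So $L(s)$ is at most the value of the guessed MDP for $f$. By Lemmas~\ref{lem:lp} and~\ref{lem:prune}, this value is at most $g(s)$. Hence the algorithm accepts only if $L(s)<c$.

Conversely, suppose that $U$ consists of all states that are not winning, that $\tau$ is optimal for $f$, and that the pruning is run to its end. If $s\in U$ then $L(s)=0$, and otherwise $g(s)=v(s)=L(s)$. So the algorithm accepts whenever $L(s)<c$.
\qed

\end{document}
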